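\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{mathrsfs}

\newcommand{\inv}{^{-1}}
\newcommand{\wh}{\widehat}
\newcommand{\til}{\widetilde}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\JJ}{\mathcal J}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem*{theorema}{Theorem A}
\theoremstyle{remark}
\newtheorem{Example}[Thm]{Example}

\numberwithin{equation}{section}

\title[Integral quiver presentations of band algebras]{A short proof that band algebras have quiver presentations over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A semigroup made up of idempotents is called a band. Steinberg recently showed that the integral semigroup algebra of a finite band, when unital, is the quotient of the integral path algebra of an explicit quiver by an admissible ideal. We give a short proof. It rests on the remark that each instance of the Leibniz rule on a band either says nothing or equates two unknowns. The derivations with values in any abelian group are therefore described by the components of a single graph. The same computation decides when the algebra is unital.
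\end{abstract}
\maketitle

\section{Introduction}
Much of the interest in band algebras goes back to Bidigare, Hanlon and Rockmore~\cite{BHR}, who used the face semigroup of a hyperplane arrangement to find the spectra of several card shuffling chains. Brown carried their method over to left regular bands~\cite{Brown1} and then to all finite bands~\cite{Brown2}. Over a field, the quiver of a band algebra was determined by Saliola~\cite{Saliola} in the left regular case and by Margolis and Steinberg~\cite{DO} in general. It does not depend on the field, and for a large class of left regular bands Margolis, Saliola and Steinberg~\cite{Memoir} found that the relations do not either. Steinberg~\cite{Bands} accounted for this with the following theorem, whose terms are defined in Section~\ref{s:bands}.

\begin{theorema}[Steinberg]
A finite band $B$ is connected if and only if $\ZZ B$ is unital. When this holds, $\ZZ B\cong \ZZ Q(B)/I$ for some admissible ideal $I$. Moreover, for every commutative ring $k$, and so for every field, the ideal $k\otimes I$ of $kQ(B)$ is admissible and $kB\cong kQ(B)/(k\otimes I)$.
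\end{theorema}

The difficulty is to prove that $\JJ/\JJ^2$ is free abelian and to find a basis for it, where $\JJ$ is the kernel of the support map on $\ZZ B$. In~\cite{Bands} the criterion for an identity is established first. The Peirce components of $\JJ/\JJ^2$ are then treated in cases, according as the two supports are incomparable, equal or comparable. In the last case a spanning set is found by calculation, and its independence is proved by mapping a projective module to a Sch\"utzenberger representation, and from there to the homology of a graph.

We work with derivations instead. Their use for computing quivers of monoids over a field is due to Margolis and Steinberg~\cite{DO}. In a sequel to~\cite{Bands} on $\mathscr R$-trivial semigroups, Steinberg~\cite{Rtrivial} uses integer-valued derivations to prove linear independence, again after finding spanning sets in three separate cases. That paper covers left regular bands, but no other bands.

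Two observations shorten the argument. The first is that \emph{all} derivations of a band, with values in \emph{any} abelian group, can be written down in a few lines and without cases (Lemma~\ref{l:derivations}). Since $\JJ/\JJ^2$ is itself an allowed group of values, this gives spanning and independence together. The second is that, once an identity is adjoined to $B$, connectedness says exactly that the new vertex of the quiver is isolated. So the criterion for an identity needs no theory of its own. We quote only two textbook results, the Clifford--McLean theorem and the lifting of idempotents.

\section{Bands}\label{s:bands}
Throughout, $B$ is a finite \emph{band}, so that $b^2=b$ for all $b\in B$. The \emph{support} of $b$ is the ideal $\sigma(b)=BbB$, and $\Lambda$ is the set of supports, ordered by inclusion. We need the following classical result; see~\cite[Chapter~4]{Howie}.

\begin{Thm}[Clifford~\cite{Clifford}, McLean~\cite{McLean}]\label{t:clifford}
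The poset $\Lambda$ is a meet semilattice, and $\sigma(ab)=\sigma(a)\wedge\sigma(b)$ for all $a,b\in B$. If $\sigma(a)=\sigma(b)=\sigma(c)$, then $abc=ac$.
\end{Thm}

Let $M=B\cup\{1\}$ be obtained by adjoining a new identity, whether or not $B$ has one. Its semilattice of supports is $\wh\Lambda=\Lambda\cup\{\wh 1\}$, where $\wh 1=\sigma(1)$ is a new maximum. For each $X\in\wh\Lambda$ choose an element $f_X$ of support $X$.

The definitions in the rest of this section are those of~\cite{Bands}, except that we allow $\wh 1$ as an index and allow loops in graphs. We write $\pi_0(\Gamma)$ for the set of components of a graph $\Gamma$.

For $X\in\Lambda$, the graph $\Gamma_{\mathscr R,B}(X)$ has vertex set $\sigma\inv(X)$, and $x$ is joined to $x'$ if $bx=x$ and $bx'=x'$ for some $b\in B$. Reversing the multiplication gives $\Gamma_{\mathscr L,B}(X)$. The band $B$ is \emph{connected} if all these graphs are connected.

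For $X<Y$ in $\wh\Lambda$, the graph $\Gamma_{\mathscr R}(Y,X)$ has vertex set $L_X=\sigma\inv(X)\cap Bf_X$. Its edges join
\begin{itemize}
\item $x$ to $bx$, for each $b\in M$ with $\sigma(b)\geq Y$;
\item $x$ to $x'$, if $bx=x$ and $bx'=x'$ for some $b\in M$ with $\sigma(b)\ngeq Y$.
\end{itemize}
The element $b=1$ contributes only loops. Reversing the multiplication gives $\Gamma_{\mathscr L}(Y,X)$. The quiver $Q(B)$ has vertex set $\Lambda$, and its number of arrows from $X$ to $Y$ is
\[
\begin{cases}
|\pi_0(\Gamma_{\mathscr R}(Y,X))|-1 & \text{if } X<Y,\\
|\pi_0(\Gamma_{\mathscr L}(X,Y))|-1 & \text{if } X>Y,\\
0 & \text{otherwise.}
\end{cases}
\]

Commutative rings are assumed unital. In the path algebra $kQ$ of a finite quiver, paths are composed from right to left, and $R_k$ denotes the ideal spanned by the paths of positive length. An ideal $I$ is \emph{admissible} if $R_k^n\subseteq I\subseteq R_k^2$ for some $n\geq 2$ and $kQ/I$ is a projective $k$-module.

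\section{Band algebras}
We work in the unital ring $A=\ZZ M$. For $X\in\wh\Lambda$ and $b\in M$, put $\chi_X(b)=1$ if $\sigma(b)\geq X$, and $\chi_X(b)=0$ otherwise. By Theorem~\ref{t:clifford}, $\chi_X$ extends to a ring homomorphism $A\to\ZZ$. Let $\JJ_X$ be the span of the differences of elements of $\sigma\inv(X)$, and let $\JJ=\sum_X\JJ_X$. The next lemma is known (see Solomon~\cite{Solomon} and Brown~\cite[Appendix~B]{Brown2}), but it is quick to prove.

\begin{Lemma}\label{l:radical}
The homomorphism $(\chi_X)_X\colon A\to\ZZ^{\wh\Lambda}$ is onto, its kernel is $\JJ$, and $\JJ$ is nilpotent.
\end{Lemma}
\begin{proof}
List $\wh\Lambda$ as $X_1,\ldots,X_n$ so that $X_i\leq X_j$ implies $i\leq j$. We have $A=\JJ\oplus\bigoplus_X\ZZ f_X$, each $\chi_X$ vanishes on $\JJ$, and the matrix $(\chi_{X_i}(f_{X_j}))$ is unitriangular. This proves the first two claims.

The sum $K_i=\JJ_{X_1}+\cdots+\JJ_{X_i}$ is an ideal, since multiplication by $b\in M$ on either side sends $\JJ_X$ into $\JJ_{X\wedge\sigma(b)}$. Also $\JJ_X^3=0$, since a product of three elements of $\sigma\inv(X)$ does not depend on the middle factor. Hence $K_i^3\subseteq K_{i-1}$, where $K_0=0$, and so $\JJ^{3^n}=0$.
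\end{proof}

In a unital ring, a decomposition of $1$ into orthogonal idempotents modulo a nilpotent ideal lifts to such a decomposition in the ring~\cite[(21.25) and (21.28)]{Lam}. Thus there are orthogonal idempotents $e_X\in A$, for $X\in\wh\Lambda$, with sum $1$ and with $\chi_Y(e_X)=\delta_{X,Y}$. Applying the characters shows that
\begin{equation}\label{eq:scalar}
(a-\chi_X(a))e_X\in\JJ\quad\text{and}\quad e_X(a-\chi_X(a))\in\JJ\qquad(a\in A).
\end{equation}
Since $\ZZ B=\ker\chi_{\wh 1}$, we also have
\begin{equation}\label{eq:decomp}
\ZZ B=\JJ\oplus\bigoplus_{X\in\Lambda}\ZZ e_X,\qquad
\JJ/\JJ^2=\bigoplus_{X,Y\in\wh\Lambda}N_{YX},
\end{equation}
where $N_{YX}=e_Y(\JJ/\JJ^2)e_X$.

\section{Derivations and graphs}
Fix $X,Y\in\wh\Lambda$. A \emph{derivation} with values in an abelian group $K$ is a map $d\colon M\to K$ satisfying
\begin{equation}\label{eq:leibniz}
d(ab)=\chi_Y(a)d(b)+\chi_X(b)d(a)
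\end{equation}
for all $a,b\in M$. We extend $d$ linearly to $A$, where \eqref{eq:leibniz} continues to hold. For instance, $\theta=\chi_X-\chi_Y$ is a derivation with values in $\ZZ$.

Let $G=G(X,Y)$ be the graph on the set $V=\{b\in M\mid\theta(b)\neq0\}$ in which, for all $a,b\in M$, we join
\begin{itemize}
\item[(E1)] $a$ to $ab$, if both lie in $V$ and $\chi_X(b)=1$;
\item[(E2)] $b$ to $ab$, if both lie in $V$ and $\chi_Y(a)=1$;
\item[(E3)] $a$ to $b$, if both lie in $V$ and $\chi_Y(a)=\chi_X(b)=1$.
\end{itemize}
Write $[b]$ for the component of $b\in V$, and $\ZZ\pi_0(G)$ for the free abelian group on the components. Define $\lambda\colon M\to\ZZ\pi_0(G)$ by $\lambda(b)=\theta(b)[b]$ for $b\in V$ and $\lambda(b)=0$ otherwise.

\begin{Lemma}\label{l:derivations}
A map $d\colon M\to K$ is a derivation if and only if $d=g\circ\lambda$ for some homomorphism $g\colon\ZZ\pi_0(G)\to K$. In particular, $\lambda$ is a derivation.
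\end{Lemma}
\begin{proof}
Taking $a=b$ in \eqref{eq:leibniz} gives $(1-\chi_X(b)-\chi_Y(b))d(b)=0$. For $b\notin V$ the coefficient is $\pm1$, so a derivation vanishes off $V$. As $\theta=\pm1$ on $V$, we need only consider maps $d(b)=\theta(b)g(b)$, where $g\colon M\to K$ is a function. For such a map, \eqref{eq:leibniz} reads
\[
\theta(ab)\,g(ab)-\chi_Y(a)\theta(b)\,g(b)-\chi_X(b)\theta(a)\,g(a)=0.
\]
The three coefficients lie in $\{0,1,-1\}$, and they add up to $0$ because $\theta$ is a derivation. So either they all vanish, or they are $0,1,-1$ in some order. In the first case the equation is void. In the second it says that $g$ agrees on the two elements whose coefficients are nonzero. The pairs of elements that arise are exactly those listed in (E1)--(E3). Hence $d$ is a derivation if and only if $g$ is constant on each component of $G$.
\end{proof}

Let $\til H_0(G)\subseteq\ZZ\pi_0(G)$ consist of the elements with coefficient sum $0$. It is a free abelian group, and it vanishes exactly when $G$ is empty or connected.

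\begin{Prop}\label{p:arrows}
The map $\lambda$ induces an isomorphism $N_{YX}\to\til H_0(G)$. It sends $e_Yje_X+\JJ^2$ to $\lambda(j)$ for $j\in\JJ$.
\end{Prop}
\begin{proof}
We begin with two consequences of \eqref{eq:leibniz}, which are also used in~\cite{Rtrivial}. First, $\lambda(\JJ^2)=0$. Second, if $u\in A$ and $\chi_X(u)=\chi_Y(u)=0$, then
\begin{equation}\label{eq:corner}
\lambda(e_Yue_X)=\lambda(ue_X)=\lambda(u).
\end{equation}
The coefficient sum of $\lambda(u)$ is $\theta(u)$ for every $u\in A$, and $\theta(\JJ)=0$. Thus $\lambda$ induces a map $N_{YX}\to\til H_0(G)$ given by the stated formula.

To see that it is onto, let $z\in\til H_0(G)$. Since $\lambda(A)=\ZZ\pi_0(G)$, we can write $z=\lambda(u)$, and then $\theta(u)=0$. As $\lambda(1)=0$, we may subtract a multiple of $1$ from $u$ and assume that $\chi_X(u)=\chi_Y(u)=0$. Then $e_Yue_X$ lies in $\JJ$ by \eqref{eq:scalar}, and it maps to $z$ by \eqref{eq:corner}.

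To see that it is injective, define $\partial\colon A\to\JJ/\JJ^2$ by
\[
\partial(a)=e_Y(a-\chi_X(a))e_X+\JJ^2.
\]
Multiply the identity
\[
ab-\chi_X(ab)=a(b-\chi_X(b))+\chi_X(b)(a-\chi_X(a))
\]
by $e_Y$ on the left and by $e_X$ on the right. By \eqref{eq:scalar}, we have $e_Ya\equiv\chi_Y(a)e_Y$ modulo $\JJ$ and $(b-\chi_X(b))e_X\in\JJ$, so the result says that $\partial$ is a derivation. By Lemma~\ref{l:derivations}, $\partial$ factors through $\lambda$. Therefore, if $j\in e_Y\JJ e_X$ and $\lambda(j)=0$, then $j+\JJ^2=\partial(j)=0$.
\end{proof}

We now know that $\JJ/\JJ^2$ is free abelian. It remains to compare $G(X,Y)$ with the graphs of Section~\ref{s:bands}.

\begin{Lemma}\label{l:graphs}
Let $X,Y\in\wh\Lambda$.
\begin{enumerate}
\item The graph $G(X,Y)$ is empty if $X=Y$, and it is connected if $X$ and $Y$ are incomparable.
\item If $X<Y$, inclusion of vertices induces a bijection from $\pi_0(\Gamma_{\mathscr R}(Y,X))$ to $\pi_0(G(X,Y))$. If $X>Y$, the same holds for $\Gamma_{\mathscr L}(X,Y)$.
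\item The band $B$ is connected if and only if $G(Z,\wh1)$ and $G(\wh1,Z)$ are connected for all $Z\in\Lambda$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) If $X=Y$, then $\theta=0$. If $X$ and $Y$ are incomparable, then $\theta(f_Y)=-1$ and $\theta(f_X)=1$, and (E3) joins every $a$ with $\theta(a)=-1$ to every $b$ with $\theta(b)=1$.

(2) Reversing the multiplication and exchanging $X$ with $Y$ leaves $G$ unchanged, so we may assume that $X<Y$. Then $V$ consists of the $b$ with $\sigma(b)\geq X$ and $\sigma(b)\ngeq Y$, and (E3) never applies. The map $\rho(v)=vf_X$ retracts $V$ onto $L_X$, and (E1) joins $v$ to $\rho(v)$. So every component of $G$ meets $L_X$.

Adjacent vertices of $\Gamma_{\mathscr R}(Y,X)$ lie in one component of $G$. Indeed, if $\sigma(b)\geq Y$, then (E2) joins $x$ to $bx$. If instead $bx=x$, $bx'=x'$ and $\sigma(b)\ngeq Y$, then $b\in V$ and (E1) joins $b$ to both $x$ and $x'$.

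Conversely, $\rho$ takes edges of $G$ to edges of $\Gamma_{\mathscr R}(Y,X)$. An edge (E1) goes to the pair $af_X,abf_X$, which are both fixed under left multiplication by $a$, and $\sigma(a)\ngeq Y$. An edge (E2) goes to the pair $bf_X,a(bf_X)$, with $\sigma(a)\geq Y$. Hence two elements of $L_X$ are connected in one graph exactly when they are connected in the other.

(3) The graph $\Gamma_{\mathscr R}(\wh1,Z)$ is the subgraph of $\Gamma_{\mathscr R,B}(Z)$ induced on $L_Z$. The retraction $x\mapsto xf_Z$ onto this subgraph preserves edges, and $x$ is adjacent to $xf_Z$. So one of these two graphs is connected exactly when the other is. The same is true with $\mathscr L$ in place of $\mathscr R$. Now apply (2).
\end{proof}

\section{The presentation over the integers}
Proposition~\ref{p:arrows} and Lemma~\ref{l:graphs}(3) show that
\begin{equation}\label{eq:connected}
B\text{ is connected}\iff N_{\wh1Z}=N_{Z\wh1}=0\text{ for all }Z\in\wh\Lambda.
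\end{equation}
From here the presentation follows by Gabriel's usual argument (cf.~\cite[Chapter~II]{ASS} and~\cite{Bands}), which we include.

\begin{proof}[Proof of Theorem~A]
Suppose first that $\ZZ B$ has an identity $e$. By \eqref{eq:scalar}, both $e_{\wh1}e$ and $ee_{\wh1}$ lie in $\JJ$. Since $\JJ=e\JJ=\JJ e$, it follows that $e_{\wh1}\JJ$ and $\JJ e_{\wh1}$ lie in $\JJ^2$. Thus $B$ is connected by \eqref{eq:connected}.

Now let $B$ be connected, and write $Q=Q(B)$ and $R=R_{\ZZ}$. For distinct comparable $X,Y\in\Lambda$, choose representatives $t_0,\ldots,t_m$ of the components of $\Gamma_{\mathscr R}(Y,X)$ if $X<Y$, or of $\Gamma_{\mathscr L}(X,Y)$ if $X>Y$. They have a common support, so $t_i-t_0\in\JJ$. As in~\cite{Bands}, assign to the $m$ arrows from $X$ to $Y$ the elements
\[
e_Y(t_i-t_0)e_X\qquad(1\leq i\leq m).
\]
Their images under $\lambda$ are $\pm([t_i]-[t_0])$, which form a basis of $\til H_0(G(X,Y))$ by Lemma~\ref{l:graphs}(2). By Proposition~\ref{p:arrows}, their cosets form a basis of $N_{YX}$. All other summands $N_{YX}$ in \eqref{eq:decomp} vanish, by Lemma~\ref{l:graphs}(1) and \eqref{eq:connected}.

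Send the empty path at $X$ to $e_X$, and any other path to the product of the elements assigned to its arrows. As the $e_X$ are orthogonal idempotents, this defines an additive and multiplicative map $\psi\colon\ZZ Q\to\ZZ B$ with $\psi(R)\subseteq\JJ$. By \eqref{eq:decomp} and the previous paragraph, $\psi$ induces isomorphisms
\[
\ZZ Q/R\longrightarrow\ZZ B/\JJ\qquad\text{and}\qquad R/R^2\longrightarrow\JJ/\JJ^2.
\]
Their injectivity shows that $I=\ker\psi$ lies in $R^2$. From $\JJ=\psi(R)+\JJ^2$ we get $\JJ^n=\psi(R^n)+\JJ^{n+1}$ for all $n\geq1$. Since $\JJ$ is nilpotent, we conclude that $\psi(R)=\JJ$ and that $R^n\subseteq I$ for large $n$. Hence $\psi$ is onto and $\ZZ B\cong\ZZ Q/I$. In particular $\ZZ B$ is unital, and $I$ is admissible because $\ZZ B$ is free abelian.

Finally, the sequence $0\to I\to\ZZ Q\to\ZZ B\to0$ splits as a sequence of abelian groups, so it stays exact when tensored with a commutative ring $k$. Thus $k\otimes I$ is the $k$-span of the image of $I$ in $kQ$, and $kQ/(k\otimes I)\cong kB$ is free over $k$. Taking $k$-spans in $R^n\subseteq I\subseteq R^2$ gives $R_k^n\subseteq k\otimes I\subseteq R_k^2$, so $k\otimes I$ is admissible.
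\end{proof}

We close with a connected band that is not a monoid.

\begin{Example}
Let $B$ be the face semigroup of two points on a line. Its elements are the sign vectors
\[
x=(-,-),\quad p=(0,-),\quad y=(+,-),\quad q=(+,0),\quad z=(+,+),
\]
and $uv$ is obtained by filling the zero entries of $u$ from $v$. The supports are $O=\{x,y,z\}$ and the incomparable elements $P=\sigma(p)$ and $P'=\sigma(q)$ above it.

For $Z\neq O$, the graph $G(Z,O)$ is connected, since (E2) joins each vertex $b$ to $xb=x$. The graph $G(O,\wh1)$ contains the spanning path $x,p,y,q,z$, and the remaining graphs pairing $\wh 1$ with $P$ or $P'$ have one vertex each. So $B$ is connected; the identity of $\ZZ B$ is $p+q-y$. The components of $G(O,P)$ are $\{x\}$ and $\{y,q,z\}$, and $G(O,P')$ likewise has two components. Hence $Q(B)$ is $P\leftarrow O\rightarrow P'$. It has no paths of length two, and so $\ZZ B\cong\ZZ Q(B)$.
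\end{Example}

\begin{thebibliography}{99}

\bibitem{ASS}
I.~Assem, D.~Simson and A.~Skowro\'nski, \emph{Elements of the representation theory of associative algebras, Vol.~1}, London Math. Soc. Student Texts 65, Cambridge University Press, 2006.

\bibitem{BHR}
P.~Bidigare, P.~Hanlon and D.~Rockmore, \emph{A combinatorial description of the spectrum for the Tsetlin library and its generalization to hyperplane arrangements}, Duke Math. J. \textbf{99} (1999), 135--174.

\bibitem{Brown1}
K.~S. Brown, \emph{Semigroups, rings, and Markov chains}, J. Theoret. Probab. \textbf{13} (2000), 871--938.

\bibitem{Brown2}
K.~S. Brown, \emph{Semigroup and ring theoretical methods in probability}, in: Representations of finite dimensional algebras and related topics in Lie theory and geometry, Fields Inst. Commun. 40, Amer. Math. Soc., 2004, 3--26.

\bibitem{Clifford}
A.~H. Clifford, \emph{Semigroups admitting relative inverses}, Ann. of Math. (2) \textbf{42} (1941), 1037--1049.

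\bibitem{Howie}
J.~M. Howie, \emph{Fundamentals of semigroup theory}, Oxford University Press, 1995.

\bibitem{Lam}
T.~Y. Lam, \emph{A first course in noncommutative rings}, 2nd ed., Graduate Texts in Mathematics 131, Springer, 2001.

\bibitem{Memoir}
S.~Margolis, F.~Saliola and B.~Steinberg, \emph{Cell complexes, poset topology and the representation theory of algebras arising in algebraic combinatorics and discrete geometry}, Mem. Amer. Math. Soc. \textbf{274} (2021), no.~1345.

\bibitem{DO}
S.~Margolis and B.~Steinberg, \emph{Quivers of monoids with basic algebras}, Compos. Math. \textbf{148} (2012), 1516--1560.

\bibitem{McLean}
D.~McLean, \emph{Idempotent semigroups}, Amer. Math. Monthly \textbf{61} (1954), 110--113.

\bibitem{Saliola}
F.~V. Saliola, \emph{The quiver of the semigroup algebra of a left regular band}, Internat. J. Algebra Comput. \textbf{17} (2007), 1593--1610.

\bibitem{Solomon}
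L.~Solomon, \emph{The Burnside algebra of a finite group}, J. Combinatorial Theory \textbf{2} (1967), 603--615.

\bibitem{Bands}
B.~Steinberg, \emph{Quiver presentations for band algebras are defined over the integers}, arXiv:2601.06587 (2026).

\bibitem{Rtrivial}
B.~Steinberg, \emph{Integral quiver presentations for $\mathscr R$-trivial semigroup algebras}, arXiv:2609.15874 (2026).

\end{thebibliography}

\end{document}
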